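\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb,geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{def0}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\MM}{\mathbb M}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\sA}{\mathsf A}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
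\newcommand{\by}{\mathbf y}

\title{Irreducible representations of classical Yangians in arbitrary complex rank and their characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the irreducible finite-length representations of the Yangians of $\mathfrak{gl}_t$, $\mathfrak o_t$ and $\mathfrak{sp}_t$ for every $t\in\CC$, and we compute their characters. For integer $t$ we work in the abelian envelope of the Deligne category. The characters are given by a formula of Kazhdan--Lusztig type, in terms of the intersection cohomology of explicit varieties of complexes. The classification for $\mathfrak{gl}_t$ with $t\notin\ZZ$ is due to Kalinov.
\end{abstract}

\tableofcontents

\section*{Introduction}

Deligne \cite{De} constructed tensor categories $\Rep(GL_t)$, $\Rep(O_t)$ and $\Rep(Sp_t)$, in which the rank of a classical group is replaced by a complex number $t$. They are semisimple for $t\notin\ZZ$. For integer $t$ one passes to their abelian envelopes, constructed in \cite{EHS} and \cite{Co}.

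Etingof defined Yangians in these categories and asked for a classification of their irreducible representations of finite length \cite[Problem 7.2]{Et}. Kalinov \cite{Ka} classified them by Drinfeld polynomials for $Y(\mathfrak{gl}_t)$ and $Y(\mathfrak{sl}_t)$ with $t\notin\ZZ$. Kannan and Kanungo \cite{KK} carried his method over to the twisted Yangians, which differ from the orthogonal and symplectic Yangians considered here. They list as open the problem of finding the simple objects that occur in an irreducible representation, already for $Y(\mathfrak{gl}_t)$.

This paper has two main results, both valid for all $t\in\CC$ and for $\mathfrak{gl}_t$, $\mathfrak o_t$ and $\mathfrak{sp}_t$. The first is the classification (Theorem \ref{class} and Corollary \ref{others}). Up to multiplication of $T(u)$ by a scalar series, the irreducible representations $L(P)$ are indexed by Drinfeld polynomials, which we record as multisegments $P$.

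The second is a character formula (Theorem \ref{main}). Consider pairs $(x,d)$ of operators on a graded vector space, with
$$
xd=dx,\qquad d^2=0,\qquad \deg x=1,\qquad \deg d=\kappa,
$$
where $\kappa=t/2$ for $\mathfrak{gl}_t$ and $\kappa=t/2-1$ for $\mathfrak o_t$. The variety of such pairs is stratified by the rank of $d$ and the Jordan type of $x$ on the cohomology of $d$. Stalks of the intersection cohomology sheaves of the strata give a unitriangular matrix $(Z_{PQ})$. We prove that $\sum_QZ_{PQ}[L(Q)]$ is multiplicative in $P$, and that its underlying class is an explicit product of classes built from exterior powers. This determines the composition factors of all tensor products of irreducible representations, and the simple objects occurring in each $L(P)$.

Like \cite{Ka}, we use ultraproducts of representations of rank $N$ in characteristic $p$, following Deligne and Harman \cite{Ha}; see also \cite{Ut}, and see \cite{BT,CHH} for modular Yangians. The argument of \cite{Ka} needs $p-N\to\infty$, which cannot be arranged for integer $t$. We apply highest weight theory after taking the ultraproduct, and need no inequality between $p$ and $N$.

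The character formula is modelled on those of Ginzburg--Vasserot \cite{GV} and Nakajima \cite{N01} for quantum loop algebras, and it uses Varagnolo's Yangian action \cite{Va}. These characteristic zero results do not apply directly. For rational $t$, for example, there are coincidences among spectral parameters that occur in no large integer rank. We take homology of quiver varieties with coefficients in characteristic $p$ and localize to the fixed points of a finite $p$-group, in the spirit of Smith theory \cite{RW}. The main observation is that the affine fixed locus does not depend on $(N,p)$: it is the variety of pairs $(x,d)$. Parity sheaves \cite{JMW} then give the decomposition theorem for almost all $p$. Descriptions of graded quiver varieties as module varieties go back to \cite{LP,KS}, and the unfolding of type $D$ to type $A$ appears in \cite{HL}.

The paper is organized as follows. Section 1 realizes the abelian envelopes inside ultraproducts. Section 2 collects the facts about Yangians of integer rank that we need. Section 3 proves the multiplicity formula in positive characteristic. Section 4 contains the two main theorems and some examples.

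\section{Deligne categories}

\subsection{The abelian envelope.}

Fix $t\in\CC$. We treat two cases in parallel:
$$
\text{(A)}\quad G_t=GL_t,\ \ \kappa=t/2;\qquad\qquad \text{(D)}\quad G_t=O_t,\ \ \kappa=t/2-1 .
$$
The symplectic case is reduced to (D) in Corollary \ref{others}. The generating object of $\Rep(G_t)$ is denoted by $V$.

\begin{prop}[\cite{EHS,Co}]\label{env}
There is an abelian symmetric tensor category $\cC_t$, containing $\Rep(G_t)$ as a full tensor subcategory, with the following properties.

\textbf{a)} Every object is a cokernel, and also a kernel, of a morphism in $\Rep(G_t)$.

\textbf{b)} Every faithful tensor functor from $\Rep(G_t)$ to an abelian symmetric tensor category extends to an exact faithful tensor functor on $\cC_t$.
\end{prop}

For $t\notin\ZZ$ we have $\cC_t=\Rep(G_t)$. All objects of $\cC_t$ have finite length. Indeed, b) applies to restriction to the semisimple category $\Rep(G_s)\boxtimes\Rep(G_{t-s})$ with generic $s$.

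\subsection{The abelian envelope inside an ultraproduct.}

Fix a non-principal ultrafilter on $\mathbb N$. Choose primes $p_n\to\infty$, even integers $N_n\to\infty$, and an isomorphism $\prod\overline{\mathbb F}_{p_n}\simeq\CC$ taking $\prod N_n$ to $t$. Here and below $\prod_n$, or simply $\prod$, applied to a sequence denotes the ultraproduct. For algebraic $t$, take roots of its minimal polynomial modulo infinitely many primes and add multiples of $p_n$. For transcendental $t$, take $N_n=2n$ and $p_n>n^n$.

We usually drop $n$ and write $p$, $N=2m$ and $\Bbbk=\overline{\mathbb F}_p$. A complex number and its representatives in $\Bbbk$ are denoted by the same letter. Any finite list of polynomial equations and inequations that is true in $\CC$ is true in $\Bbbk$ for almost all $n$.

Let $G$ be $GL_N$ or $SO_N$ over $\Bbbk$. Its vector representation, also denoted $V$, has a basis $v_1,\dots,v_N$ with weights $\epsilon_i$. Put $\bar i=N+1-i$. In case (D) the form pairs $v_i$ with $v_{\bar i}$.

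\begin{prop}\label{ultra}
The category $\cC_t$ is equivalent to the full subcategory of $\prod\mathbf{Rep}(G)$ formed by the subquotients of finite sums of tensor products of copies of $V$ and $V^*$. Its simple objects are ultraproducts of simple modules.
\end{prop}

For $GL_t$ this is due to Harman \cite{Ha}. The following proof covers both cases.

\begin{proof}
By characteristic-free invariant theory \cite{DP}, the functor $\Rep(G_t)\to\prod\mathbf{Rep}(G)$ is fully faithful. Let $\Phi$ be its exact extension. To compute $\Hom(X,X')$, write $X$ as a cokernel and $X'$ as a kernel as in Proposition \ref{env} a). This shows that $\Phi$ is fully faithful.

Let $\tau$ be the contravariant duality of $\mathbf{Rep}(G)$, which fixes all simple modules. It preserves the image of $\Rep(G_t)$ and exchanges kernels with cokernels. Hence it preserves the essential image of $\Phi$.

Let $L$ be simple, and let $L_0\subset\Phi(L)$ be an ultraproduct of simple submodules. The composite $\tau\Phi(L)\twoheadrightarrow\tau L_0\simeq L_0\subset\Phi(L)$ comes from a nonzero morphism to $L$. It is therefore surjective, and $\Phi(L)=L_0$. Induction on length now shows that the essential image is closed under subobjects and quotients.
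\end{proof}

The \emph{degree} of a weight is its pairing with $\mathrm{diag}(1^m,(-1)^m)$. We order weights first by degree and then lexicographically. Then $\epsilon_i-\epsilon_j>0$ whenever $i<j$.

Each simple object of $\cC_t$ has as highest weight a fixed bipartition (case A) or partition (case D) $\mu$, of degree $|\mu|$. It is a subquotient of a product of $|\mu|$ copies of $V$ and $V^*$. So it has no weights of larger degree, and its weight spaces of degree $|\mu|$ have dimension at most $|\mu|!$.

\section{Yangians in integer rank}

\subsection{The algebras $Y_N$.}

Let $\sigma$ be the flip of $V\otimes V$. In case (D) let $\theta\in\End(V\otimes V)$ be the composite of evaluation and coevaluation. Put
$$
\text{(A)}\quad \kappa_N=m,\ \ R(u)=1+\frac\sigma u;\qquad
\text{(D)}\quad \kappa_N=m-1,\ \ R(u)=1+\frac\sigma u-\frac\theta{u+\kappa_N}.
$$
The algebra $Y_N$ over $\ZZ[1/2]$ is generated by the coefficients of the series $t_{ij}(u)=\delta_{ij}+\sum_{r>0}t_{ij}^{(r)}u^{-r}$, subject to
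\begin{equation}\label{rtt}
R(u-u')T_1(u)T_2(u')=T_2(u')T_1(u)R(u-u'),\qquad T(u)=\sum E_{ji}\otimes t_{ij}(u).
\end{equation}
It is the Yangian $Y(\mathfrak{gl}_N)$ \cite{Mo} or the extended Yangian $X(\mathfrak o_N)$ \cite{AMR}. The coproduct is $t_{ij}(u)\mapsto\sum_at_{ia}(u)\otimes t_{aj}(u)$. A \emph{twist} multiplies $T(u)$ by a scalar series $\varphi(u)$ with constant term $1$.

We give $t_{ij}^{(r)}$ \emph{order} $r$ and weight $\epsilon_i-\epsilon_j$. The following are direct consequences of \eqref{rtt}.
\begin{itemize}
\item[(Y1)] The commutator of generators of orders $r$ and $s$ has order less than $r+s$.
\item[(Y2)] The $t_{ij}(u)$ with $i,j\le m$ satisfy the relations of $Y(\mathfrak{gl}_m)$.
\item[(Y3)] In case (D), $\sum_at_{\bar a\bar i}(u+\kappa_N)t_{aj}(u)=\delta_{ij}z(u)$ for a group-like series $z(u)$.
\item[(Y4)] $Y_N$ is generated by the $t_{11}^{(r)}$ and the Chevalley generators among the $t_{ij}^{(1)}$.
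\end{itemize}
Here (Y3) is the residue of \eqref{rtt} at $u'=u+\kappa_N$. It remains valid when $\kappa_N$ vanishes in the base field, since the terms with $\sigma$ have no pole at $u'=u$. Property (Y4) holds because $v_1\otimes v_1^*$ generates $V\otimes V^*$ over the Lie algebra.

Modules over $Y_N$ will be graded by the weight lattice of $\mathfrak{sl}_N$ or $\mathfrak o_N$. Put $J=\{1,\dots,N\}$ in case (A) and $J=\{1,\dots,m+1\}$ in case (D). A weight vector $\zeta\neq0$ is \emph{singular} with highest weight $(\lambda_i(u))_{i\in J}$ if $t_{ij}(u)\zeta=0$ for $i<j$ and $t_{ii}(u)\zeta=\lambda_i(u)\zeta$ for $i\in J$.

\begin{lemma}\label{hw}
Let $\zeta$ be singular.

\textbf{a)} It is an eigenvector of every $t_{ii}(u)$, with eigenvalue determined by the highest weight.

\textbf{b)} Monomials of order at most $s$, applied to $\zeta$, span a space whose weights do not exceed that of $\zeta$ and in which $\zeta$ spans its own weight space.

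Up to order $s$, both statements use only relations and hypotheses whose order is bounded in terms of $s$.
\end{lemma}
\begin{proof}
By (Y1), monomials can be reordered as lowering, diagonal, raising, without increasing the order. So b) follows from a), which needs proof only in case (D). By (Y3), the element $t_{\bar i\bar i}^{(r)}+t_{ii}^{(r)}-t_{\bar m\bar m}^{(r)}-t_{mm}^{(r)}$ is a polynomial of weight zero and order at most $r$ in generators of order less than $r$. Reorder it and use induction on $r$.
\end{proof}

In particular, a simple module generated by a singular vector is determined by the weight and the highest weight of that vector. A tensor product of singular vectors is singular, and its highest weight is the product of their highest weights.

The Gauss decomposition gives series $h_i(u)$, $e_i(u)$, $f_i(u)$ with coefficients in $Y_N$. Here $h_1=t_{11}$, and $h_i(u)$ acts as $t_{ii}(u)$ on a highest weight space. Put
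$$
\psi_i(u)=h_i\bigl(u-\tfrac{i-1}2\bigr)^{-1}h_{i+1}\bigl(u-\tfrac{i-1}2\bigr).
$$
For the last vertex of $D_m$, use $h_{m-1}^{-1}h_{m+1}$ at $u-\frac{m-2}2$ instead.

In characteristic zero the $h_i$ commute. The $\psi_i$ and suitable shifts of the $e_i,f_i$ are the Drinfeld currents of the Yangian of type $A_{N-1}$ or $D_m$ with $\hbar=-1$, and $Y_N$ is the tensor product of this Yangian with its centre \cite{BK,AMR,JLM}. Moreover
\begin{equation}\label{gauss}
\begin{aligned}
(u-u')[h_1(u),f_j(u')]&=\delta_{j1}\,(f_1(u)-f_1(u'))\,h_1(u),\\
(u-u')[h_1(u),e_j(u')]&=\delta_{j1}\,h_1(u)\,(e_1(u')-e_1(u)).
\end{aligned}
\end{equation}

\subsection{Multisegments and highest weight modules.}\label{seg}

\begin{def0}
The \emph{segment} of length $l\ge1$ and centre $c\in\CC$ is the set $\{c-\frac{l-1}2,\ c-\frac{l-3}2,\ \dots,\ c+\frac{l-1}2\}$. In case (A) a segment also has a colour, $\bullet$ or $\circ$. In case (D) all segments have colour $\bullet$. A \emph{multisegment} $P$ is a finite formal sum of segments, and $|P|$ is the sum of their lengths.
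\end{def0}

Let $N$ be large. To a segment $\Delta$ attach the vertex $i(\Delta)$, equal to $l$ for $\bullet$ and to $N-l$ for $\circ$, and the number $b=c-\frac{i(\Delta)-1}2$. Define a highest weight by
$$
\bullet:\ \ \lambda^\Delta_j(u)=1+\frac1{u-b}\ \ (j\le l),\qquad\qquad
\circ:\ \ \lambda^\Delta_j(u)=1-\frac1{u-b+1}\ \ (j>N-l),
$$
all other entries being $1$. Let $\lambda^P$ be the product of the $\lambda^\Delta$ over the segments of $P$. Then
\begin{equation}\label{drin}
\frac{\lambda^P_i(u)}{\lambda^P_{i+1}(u)}=\frac{P_i(u+1)}{P_i(u)},\qquad P_i(u)=\prod_{i(\Delta)=i}(u-b).
\end{equation}
So a multisegment amounts to two sequences of Drinfeld polynomials in case (A), and to one sequence in case (D), with almost all terms equal to $1$.

For a $G$-module $M$, let $\Omega\in\End(V\otimes M)$ be the operator given by the action of the Lie algebra, normalized so that it is $\sigma$ or $\sigma-\theta$ for $M=V$. Let $V(a)$ be the module $V$ with $T(u)=R(u-a)$.

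In case (A), let $F(\Delta)$ be $\Lambda^lV$ with $T(u)=1+\Omega/(u-b)$, or $\Lambda^lV^*$ with $T(u)=1+\Omega/(u-b+1)$, according to the colour. In case (D) put $F(\Delta)=V(b+l-1)\otimes\dots\otimes V(b)$. Let $F(P)=\bigotimes_{\Delta\in P}F(\Delta)$.

\begin{lemma}
$F(P)$ contains a singular vector with highest weight $\lambda^P$.
\end{lemma}
\begin{proof}
It suffices to treat one segment, and case (A) is clear. In case (D) let $V_+$ be the span of $v_1,\dots,v_m$. Then $V_+^{\otimes l}$ is the part of $F(\Delta)$ of top degree, so the $t_{ij}$ with $i\le m<j$ kill it.

The block $(t_{ij})_{i,j\le m}$ acts on $V_+^{\otimes l}$ as on a product of vector representations of $Y(\mathfrak{gl}_m)$. By the usual fusion procedure \cite{Mo}, it preserves $\Lambda^lV_+$ and acts there as on the evaluation module at $b$. By (Y3) with $i,j>m$, the block $(t_{ij})_{i,j>m}$ acts on $V_+^{\otimes l}$ through the inverse of the first block, up to transposition, a shift and the scalar $z(u)$. So it also preserves $\Lambda^lV_+$. Hence $v_1\wedge\dots\wedge v_l$ is singular. Directly from the coproduct, $t_{\bar m\bar m}(u)$ fixes it.
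\end{proof}

Let $L_N(P)$ be the simple quotient, over $\Bbbk$, of the submodule generated by this vector. For $p>|P|$ all divided powers of root vectors that act nontrivially on $F(P)$ have exponent less than $p$. So graded $Y_N$-submodules of $F(P)$ are $G$-submodules, and $L_N(P)$ is a $G$-module.

Call a $Y_N$-module over $\Bbbk$ \emph{admissible} if it is a subquotient of a specialization of a module that is free of finite rank over a polynomial ring over $\ZZ_{(p)}$. The relations between the Gauss generators hold in such modules. Let $\cK_N$ be the Grothendieck ring of admissible modules, in which simple modules that differ by a twist are identified.

The \emph{$q$-character} $\chi(M)$ records the dimensions of the joint generalized eigenspaces of the $\psi_i(u)$ in the weight spaces of $M$. The symbol $y_{i,c}$ stands for the weight $\varpi_i$ together with the eigenvalues $\psi_i=\frac{u-c}{u-c+1}$ and $\psi_j=1$ for $j\ne i$. The leading term of $\chi(L_N(P))$ is $\by(P)=\prod_{\Delta\in P}y_{i(\Delta),c(\Delta)}$. By Lemma \ref{hw}, a simple admissible module is determined up to twist by its leading term. Hence \emph{$\chi$ is injective on $\cK_N$.}

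\section{Representations in positive characteristic}

\subsection{Varieties of complexes.}

Let $W$ be a finite-dimensional complex vector space graded by $\CC$, and in case (A) also by the two colours. Let $G_W$ be its group of graded automorphisms.

\begin{def0}
The variety $\cX(W)$ consists of the pairs $(x,d)$ of operators on $W$ with $xd=dx$ and $d^2=0$, where $x$ has degree $1$ and $d$ has degree $\kappa$. In case (A), $x$ preserves the colours and $d$ exchanges them.
\end{def0}

The operator $x$ is nilpotent. The degrees in each of its Jordan blocks on $H=\ker d/\operatorname{im}d$ form a segment, so $(x,d)$ determines a multisegment. A \emph{stratum} $S\subset\cX(W)$ is obtained by fixing this multisegment $Q_S$ and the ranks of all homogeneous components of $d$.

For a multisegment $P$, let $W_P$ be the graded space with an operator $x_P$ of Jordan type $P$, and put $\xi_P=(x_P,0)$. Define
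\begin{equation}\label{Z}
Z_{PQ}=\sum_{S\subset\cX(W_P),\ Q_S=Q}\dim H^*\bigl(\IC(S;\mathbb Q)_{\xi_P}\bigr).
\end{equation}

\begin{lemma}\label{strata}
\textbf{a)} Each stratum is smooth and connected. Its $G_W$-equivariant local systems are trivial, and its equivariant cohomology over any field is even.

\textbf{b)} The matrix $(Z_{PQ})$ is unitriangular for a partial order in which each $P$ has finitely many predecessors.
\end{lemma}
\begin{proof}
\textbf{a)} The differentials with given ranks form one $G_W$-orbit. Split $W$ as the sum of $H$ and an acyclic complex. We see that the linear map $x\mapsto x|_H$ is onto the operators of degree $1$ on $H$, and that the stabilizer of $d$ surjects onto $G_H$. So $S$ is an equivariant affine bundle over the orbit of the pair $(d,x|_H)$. The stabilizer of this pair is the group of units of a finite-dimensional algebra. It is therefore homotopy equivalent to a product of general linear groups.

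\textbf{b)} Suppose that $\xi_P\in\overline S\setminus S$. Either $d\neq0$ on $S$, and $Q_S$ is supported on a proper part of the degrees of $W_P$, counted with multiplicity; or $d=0$, and $S$ is an orbit of larger dimension than that of $\xi_P$.
\end{proof}

\subsection{Quiver varieties and modular Yangians.}

Consider Nakajima's complex quiver varieties for the graph $A_{N-1}$ or $D_m$. The smooth variety $\fM(\bw)=\bigsqcup_\bv\fM(\bv,\bw)$ parametrizes stable framed representations on spaces $U_i$ of dimensions $\bv$, with framing of dimension $\bw$. It carries tautological bundles $\cU_i$. There is a projective map $\pi:\fM(\bw)\to\fM_0(\bw)$ to an affine cone, with central fibre $\fL(\bw)$. The torus $\TT$ is the product of the diagonal torus of the framing and the group $\CC^*$ that scales all arrows.

A monomial $\by$ in the $y_{i,c}$, $c\in\Bbbk$, with nonnegative exponents is the same thing as a $\Bbbk$-graded framing. It defines a homomorphism $a:X^*(\TT)\to\Bbbk$, which sends the weights of the framing to their degrees and gives all arrows degree $1/2$. Let $\sA\subset\TT$ be the finite $p$-group on which exactly the characters in $\ker a$ are trivial.

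The fixed locus $\fM(\bw)^\sA$ consists of the $\Bbbk$-graded representations with all arrows of degree $1/2$. It is a disjoint union of smooth varieties $\fM(\nu,\by)$, indexed by the graded dimensions $\nu=(\nu_{i,c})$. Put $\fL(\nu,\by)=\fM(\nu,\by)\cap\fL(\bw)$ and
$$
\by_\nu=\by\cdot\prod_{i,c}\Bigl(y_{i,c-1/2}^{-1}\;y_{i,c+1/2}^{-1}\prod_{j\text{ adjacent to }i}y_{j,c}\Bigr)^{\nu_{i,c}} .
$$
All homology below is Borel--Moore homology. We use the following known results.
\begin{itemize}
\item[(Q1)] \cite[\S7]{N01} The integral homology groups of $\fM(\bw)$, of $\fL(\bw)$ and of their $\sA$-fixed loci are free, even and spanned by algebraic cycles. The intersection pairing between $\fM(\bw)$ and $\fL(\bw)$ is perfect. Consequently the equivariant homology groups are free and perfectly paired.

\item[(Q2)] \cite[\S\S2.6, 3.3]{N01} The variety $\fM_0(\bw)$ is the union of the smooth strata $\fM_0^{reg}(\bv,\bw)$, which parametrize representations that are both stable and costable. Let $\xi$ be an $\sA$-fixed point of such a stratum, with graded dimension $\nu^0$. Then $\by^\perp=\by_{\nu^0}$ has nonnegative exponents. Near $\xi$, the map $\fM(\nu,\by)\to\fM_0(\bw)^\sA$ is the product of the fixed locus of the stratum with the map $\fM(\nu-\nu^0,\by^\perp)\to\fM_0(\bw^\perp)^\sA$ near $0$. This is compatible with the strata.

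\item[(Q3)] \cite{Va} The Drinfeld Yangian acts on the $\TT$-equivariant homology of $\fL(\bw)$ and of $\fM(\bw)$. Up to sign, the generators $f_{i,s}$ and $e_{i,s}$ are the class $c_1(\cU_i/\cU_i')^s$ on the Hecke correspondence and its transpose. After setting $\hbar=-1$ and shifting $u$, the series $\psi_i(u)$ acts by the class obtained from $\by_\nu$ by replacing degrees with Chern roots.

\item[(Q4)] \cite[\S\S4, 10]{N98}, \cite[\S\S5.4, 12.1]{N01} Let $\fM_{i,r}(\bv)$ be the locus where the images of the arrows ending at $i$ span a subspace of codimension $r$ in $U_i$. The union $\fM_{i,\ge r}(\bv)$ is closed. Replacing $U_i$ by this subspace gives a Grassmann bundle $\rho:\fM_{i,r}(\bv)\to\fM_{i,0}(\bv-r\alpha_i)$ over $\fM_0(\bw)$, with tautological bundle $\cU_i/\rho^*\cU_i$. The operator $f_{i,0}^r$ is $\pm r!$ times convolution with a correspondence that lies over $\fM_{i,\ge r}(\bv)$ and is the graph of $\rho$ over $\fM_{i,r}(\bv)$.
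\end{itemize}

For a segment $\Delta$ of length $l$, define an object $\Lambda_\Delta$ as follows:
\begin{equation}\label{Lam}
\text{(A)}\quad \Lambda^lV\ \text{ for }\bullet,\quad \Lambda^lV^*\ \text{ for }\circ;\qquad\qquad
\text{(D)}\quad \bigoplus_{0\le j\le l/2}\Lambda^{l-2j}V .
\end{equation}

\begin{prop}\label{geom}
Let $\by=\by(P)$. For almost all $n$ there is an admissible module $M_N(P)$ with the following properties.

\textbf{a)} $\chi(M_N(P))=\sum_\nu\dim H_*(\fL(\nu,\by);\Bbbk)\,\by_\nu$.

\textbf{b)} $\chi(L_N(P))=\sum_\nu\rk(\iota_\nu)\,\by_\nu$, where $\iota_\nu:H_*(\fL(\nu,\by);\Bbbk)\to H_*(\fM(\nu,\by);\Bbbk)$ is the pushforward.

\textbf{c)} $[M_N(P+P')]=[M_N(P)][M_N(P')]$ in $\cK_N$.

\textbf{d)} For a segment $\Delta$, the modules $M_N(\Delta)$ and $\Lambda_\Delta$ have the same formal character.
\end{prop}
\begin{proof}
Let $\MM$ and $\MM'$ be the $\TT$-equivariant homology of $\fL(\bw)$ and of $\fM(\bw)$ with coefficients in $\ZZ_{(p)}$. Let $\iota:\MM\to\MM'$ be the pushforward, and let $\zeta$ be the class of the point $\fL(0,\bw)$. The dimensions of the $U_i$ are at most $2|P|$, and we assume $p>2|P|$.

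\emph{Step 1: $\MM$ is generated by $\zeta$ under the $f_{i,s}$.} We adapt the argument of \cite[\S12.3]{N01}. Let $\MM^0$ be the submodule so generated. On the Hecke correspondence we have $c(\cU_i)=c(\cU_i')\,(1+c_1(\cU_i/\cU'_i))$, and the other tautological bundles agree. So $\MM^0$ is stable under the Chern classes of all the $\cU_j$. By the graded Nakayama lemma, it suffices to show that $\MM^0$ surjects onto the non-equivariant homology. We use induction on $\bv$.

Write $\fL_{i,r}$ and $\fL_{i,\ge r}$ for the intersections of the loci in (Q4) with $\fL(\bv,\bw)$. Points of $\fL(\bv,\bw)$ are nilpotent representations whose arrows out of the framing vanish. Hence, for $\bv\ne0$, the closed sets $\fL_{i,\ge1}$ cover $\fL(\bv,\bw)$. By (Q1) it is enough to show that all algebraic cycles on $\fL_{i,\ge r}$, $r\ge1$, lie in the image of $\MM^0$. We use descending induction on $r$.

Modulo cycles on $\fL_{i,\ge r+1}$, we are dealing with the Chow group of $\fL_{i,r}$. This is a Grassmann bundle over an open subset of $\fL(\bv-r\alpha_i,\bw)$. Its Chow group is therefore spanned by classes $\gamma\cap\rho^*\beta$, where $\beta$ is a cycle on $\fL(\bv-r\alpha_i,\bw)$ and $\gamma$ is a polynomial in the Chern classes of $\cU_i$. By (Q4), such a class is the restriction of $\pm\gamma\cap f_{i,0}^r\beta/r!$. Since $r<p$, this completes the step.

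\emph{Step 2: the action of $Y_N$.} Set $\hbar=-1$. Then $\MM$ and $\MM'$ are free over a polynomial ring $\mathcal O$ over $\ZZ_{(p)}$, with fraction field $K$. Extend the action (Q3) on $\MM_K$ to $Y_N$ by letting the centre act by scalars, normalized by $h_1(u)\zeta=\zeta$. By Step 1 and \eqref{gauss}, the series $h_1(u)$ preserves $\MM$. By (Y4), so does $Y_N$. We define $M_N(P)$ as the specialization of $\MM$ at $a:\mathcal O\to\Bbbk$.

\emph{Step 3: the image of $\iota$ is simple.} Specialize to $\Bbbk$ or to $K$. The $e_{i,s}$ on $\MM'$ are adjoint, up to sign, to the $f_{i,s}$ on $\MM$. By Step 1, no nonzero vector of $\MM'$ with $\bv\neq0$ is killed by all the $e_{i,s}$. So $\ker\iota$ consists of the vectors whose images under all monomials in the $e_{i,s}$ have zero component along $\zeta$. By \eqref{gauss} and (Y4) it is a $Y_N$-submodule. Every nonzero graded submodule of the quotient contains $\zeta$, so the quotient is simple. Over $\Bbbk$ its leading term is $\by$, so it is a twist of $L_N(P)$.

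\emph{Step 4: localization.} Let $X$ be $\fL(\bw)$ or $\fM(\bw)$. A point outside $X^\sA$ has an invariant neighbourhood with an invertible semi-invariant function, whose weight $\gamma$ is nontrivial on $\sA$. There $c_1(\gamma)=0$, whereas $a(\gamma)\ne0$. Hence $H^\TT_*(X^\sA;\Bbbk)\to H^\TT_*(X;\Bbbk)$ is an isomorphism after localization at $a$.

On $X^\sA$ the torus acts through $\TT/\sA$, and $a$ kills all characters of this quotient. By (Q1), the specialization of $H_*^\TT(X^\sA;\Bbbk)$ at $a$ is thus the ordinary homology $H_*(X^\sA;\Bbbk)$. These identifications commute with $\iota$ and with tautological classes. On the piece indexed by $\nu$, the Chern roots become the degrees modulo nilpotents, so the generalized eigenvalue is $\by_\nu$. This proves a) and b).

\emph{Step 5: products.} All $\TT$-fixed points lie in $\fL(\bw)$, so $\iota$ is bijective over $K$ and $\MM_K$ is simple. Its dimension is the Euler characteristic of $\fM(\bw)$. This is multiplicative, because $\fM(\bw)\times\fM(\bw')$ is the fixed locus of a one-parameter subgroup in $\fM(\bw+\bw')$.

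The tensor product of the modules for $\bw$ and $\bw'$ therefore has the same dimension as the simple module for $\bw+\bw'$, and it contains a singular vector of the same highest weight. So the two are isomorphic over $K$. Two free lattices in one module have the same $q$-character after specialization, because characteristic polynomials specialize. This proves c). For a single segment, $\MM_K$ is a fundamental representation. Its restriction to the Lie algebra is \eqref{Lam} by \cite{CP}, which proves d).
\end{proof}

\subsection{The multiplicity formula.}

Given a graded space $W$, use its part of colour $\bullet$ as the framing at the vertex $1$, and its part of colour $\circ$ as the framing at the vertex $N-1$. Let $\by$ be the corresponding monomial.

\begin{prop}\label{ident}
For almost all $n$ there is a $G_W$-equivariant homeomorphism $\fM_0(\bw)^\sA\simeq\cX(W)$. It identifies the connected components of the varieties $\fM_0^{reg}(\bv,\bw)^\sA$ with the strata $S$. Along $S$ we have $\by^\perp=\by(Q_S)$.
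\end{prop}
\begin{proof}
Put $g=2\kappa_N$. Let $\Pi$ be the path algebra of the doubled chain with vertices $0,\dots,g$, subject to the relation that the two loops of length two at each inner vertex add up to zero. Since our graphs are trees, we may rescale arrows so that the moment map equations take this form too.

In case (A), a framed representation is a $\Pi$-module with $U_0=W_\bullet$ and $U_g=W_\circ$. In case (D), it is a $\Pi$-module with an involution lifting the flip $i\mapsto g-i$. Here $U_0=U_g=W$, and the spaces at the two spin vertices are the eigenspaces of the involution on $U_{g/2}$.

The loops, taken with alternating signs, define a central element $x\in\Pi$. The algebra $\Pi$ is free over $\CC[x]$, with the shortest paths as a basis. Let $d$ be the sum of the two shortest paths between the end vertices. The action on $U_0\oplus U_g$ of the paths that begin and finish at end vertices therefore amounts to operators $x,d$ with $xd=dx$ and $d^2=\pm x^g$.

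Any such action extends uniquely to a stable and costable $\Pi$-module, its intermediate extension. In this module
\begin{equation}\label{matrix}
U_i=\operatorname{im}\begin{pmatrix}\pm x^i&\pm d\\ \pm d&\pm x^{g-i}\end{pmatrix},
\end{equation}
where the matrix acts on $U_0\oplus U_g$ and its entries are the shortest paths through $i$. By uniqueness, an involution extends as well. In case (D) the flip sends $x$ to $-x$, so the relations on $W$ itself are $xd=-dx$ and $d^2=\pm x^g$.

By (Q2), the morphism from $\fM_0(\bw)$ to the variety of these pairs $(x,d)$ is bijective. It is equivariant for contracting actions of $\CC^*$, so it is finite, and hence a homeomorphism.

A pair is fixed by $\sA$ if and only if $x$ and $d$ are homogeneous of degrees $1$ and $g/2=\kappa_N$. For almost all $n$, two degrees of $W$ differ by $0$, $1$ or $\kappa_N$ in $\Bbbk$ exactly when they differ by $0$, $1$ or $\kappa$ in $\CC$. Then $x^{\dim W}=0$. As $g$ is large, the relation $d^2=\pm x^g$ becomes $d^2=0$. In case (D) we remove the sign in $xd=-dx$ by multiplying the homogeneous components of $d$ by signs that alternate when the degree increases by $1$. This gives $\cX(W)$.

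At a fixed point, one diagonal entry of \eqref{matrix} vanishes. Let $H_0\oplus H_g$ be the cohomology of $d$ on $U_0\oplus U_g$. Then
$$
\dim U_i=\rk\bigl(d|_{U_0\oplus U_g}\bigr)+\rk\bigl(x^i|_{H_0}\bigr)+\rk\bigl(x^{g-i}|_{H_g}\bigr).
$$
In case (D), both spin spaces have dimension $\rk(d|_W)$. So fixing $\bv$ is the same as fixing the total rank of $d$ and the sizes of the Jordan blocks of each colour on the cohomology. On such a locus, the ranks of the homogeneous components of $d$ are lower semicontinuous with constant sum, and hence locally constant. The same then holds for the powers of $x|_H$. By Lemma \ref{strata}, the strata $S$ are exactly the connected components.

The monomial $\by^\perp$ is constant along $S$ and multiplicative for direct sums. We compute it at a direct sum of Jordan blocks with $d=0$ and two-dimensional acyclic complexes with $x=0$. Take a block of length $l$ and centre $c$. At distance $j<l$ from its end of the chain, it contributes the degrees of the segment of length $l-j$ and centre $c$. The resulting product telescopes to $y_{i(\Delta),c}$. An acyclic complex in degrees $c$ and $c+\kappa_N$ contributes the degree $c+j/2$ at distance $j$ from its source, and also the mirror image of this in case (D). The resulting product telescopes to $1$. Hence $\by^\perp=\by(Q_S)$.
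\end{proof}

\begin{thm}\label{modular}
For every $P$ and almost all $n$ we have $[M_N(P)]=\sum_QZ_{PQ}[L_N(Q)]$ in $\cK_N$.
\end{thm}
\begin{proof}
Take $W=W_P$. Let $\mathcal G_\nu$ be the direct image on $\cX(W)$ of the constant sheaf on $\fM(\nu,\by)$, with coefficients in a field. By (Q2) and Proposition \ref{ident}, it is constructible for our strata, and the fibres of the map over $S$ are the varieties $\fL(\nu-\nu^0,\by(Q_S))$. By (Q1) its stalks are even. The source is smooth, so its costalks are even too. Thus $\mathcal G_\nu$ is an equivariant parity complex. By Lemma \ref{strata} a) and \cite[Theorem 2.12]{JMW}, it is a sum of indecomposable parity complexes, and up to shift there is at most one of these with a given support $\overline S$.

Over $\mathbb Q$, the decomposition theorem shows that a shift of $\IC(S;\mathbb Q)$ is a summand of $\mathcal G_{\nu^0}$. So $\IC(S;\mathbb Q)$ is a parity complex. Now \emph{the stratified variety $\cX(W)$ does not depend on $n$}. Only finitely many primes divide the torsion in the stalks and costalks of its integral intersection complexes. For all other $p$, the complex $\IC(S;\Bbbk)$ has stalks and costalks of the same graded dimensions as $\IC(S;\mathbb Q)$. It is then the indecomposable parity complex with support $\overline S$. Over $\Bbbk$ we obtain
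$$
\mathcal G_\nu=\bigoplus_SE_{S,\nu}\otimes\IC(S;\Bbbk)
$$
for some graded vector spaces $E_{S,\nu}$.

Restrict this decomposition to the slice (Q2) at a point of $S$, and consider the map from the costalk to the stalk at the origin. On $\IC(S)$ it is an isomorphism. On the other intersection complexes it vanishes for degree reasons. The variety $\fM(\nu-\nu^0,\by(Q_S))$ retracts to its central fibre, so by Poincar\'e duality this map is $\iota_{\nu-\nu^0}$. Also $\by(Q_S)_{\nu-\nu^0}=\by_\nu$. Proposition \ref{geom} b) now gives
$$
\chi(L_N(Q_S))=\sum_\nu\dim E_{S,\nu}\;\by_\nu .
$$
Taking stalks at $\xi_P$ and using Proposition \ref{geom} a), we get
$$
\chi(M_N(P))=\sum_\nu\dim H^*\bigl((\mathcal G_\nu)_{\xi_P}\bigr)\,\by_\nu=\sum_S\dim H^*\bigl(\IC(S)_{\xi_P}\bigr)\,\chi(L_N(Q_S)).
$$
The theorem follows because $\chi$ is injective.
\end{proof}

\section{Yangians in complex rank}

\subsection{Modules in $\cC_t$.}

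The operators $\sigma$, $\theta$ and $\Omega$ make sense in $\cC_t$. We define $R(u)$ as before, with $\kappa$ in place of $\kappa_N$.

\begin{def0}
A \emph{module} is an object $M\in\cC_t$ together with a series
$$
T(u)=1+\Omega u^{-1}+T^{(2)}u^{-2}+\dots\in\End(V\otimes M)[[u^{-1}]]
$$
that satisfies \eqref{rtt}. For $\varphi\in1+u^{-2}\CC[[u^{-1}]]$, its twist $M^\varphi$ is given by the series $\varphi(u)T(u)$.
\end{def0}

In case (A) these are the finite-length modules over $Y(\mathfrak{gl}_t)$ with the standard action of $\mathfrak{gl}_t$. For $t\notin\ZZ$ they form the category $\Rep_0(Y(\mathfrak{gl}_t))$ of \cite{Ka}. In case (D) they are the corresponding modules over the extended Yangian $X(\mathfrak o_t)$.

Write $M=\prod M_n$. The $T^{(r)}$ give operators $t_{ij}^{(r)}$ on the $M_n$. For each $s$, the relations of order at most $s$ hold for almost all $n$. They need not hold for all $s$ simultaneously, so the $M_n$ need not be $Y_N$-modules.

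This difficulty disappears for subquotients of the modules $\prod F(P)$. On them $q(u)T(u)$ is a polynomial for some nonzero scalar polynomial $q$. The relations, and the condition of being a submodule, then involve finitely many coefficients. By Proposition \ref{ultra}, such a module is simple if and only if almost all the $M_n$ are simple $Y_N$-modules. In particular,
$$
L(P):=\prod L_N(P)
$$
is a simple module. For segments $\{c\}$ of length one we get $V(c)$ and, for the colour $\circ$, the module $V^*(c)$ with $T(u)=1+\Omega/(u-c+t/2)$.

\subsection{Classification of irreducible representations.}

\begin{thm}\label{class}
Let $t\in\CC$ be arbitrary, and let $G_t$ be $GL_t$ or $O_t$. Every simple module in $\cC_t$ is isomorphic to $L(P)^\varphi$ for a unique multisegment $P$ and a unique series $\varphi\in1+u^{-2}\CC[[u^{-1}]]$.
\end{thm}
\begin{proof}
Let $M=\prod M_n$ be simple. Let $\lambda$ be the greatest of the highest weights of its composition factors in $\cC_t$. Choose $\ell$ so that $\lambda$ involves only $\epsilon_i$ and $\epsilon_{\bar i}$ with $i\le\ell$. The weight $\lambda$ has maximal degree. So the weight spaces of $M_n$ of that degree have bounded dimension, and $E=\prod(M_n)_\lambda$ is a finite-dimensional complex vector space.

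\emph{A singular vector.} The $t_{ij}(u)$ with $i<j$ kill $(M_n)_\lambda$. Let $G'\subset G$ be the group of the same type acting on the $v_i$ with $\ell<i\le N-\ell$. It acts trivially on $(M_n)_\lambda$, which consists of highest weight vectors of weight zero for $G'$. The Weyl group of $G'$ permutes the corresponding $t_{ii}(u)$ transitively. So these middle series all coincide on $(M_n)_\lambda$.

We are left with finitely many distinct series $t_{ii}(u)$, $i\in J$. They commute on $E$ by the relations of type A; in case (D) use (Y2). Choose a common eigenvector $\zeta=\prod\zeta_n$. Denote its eigenvalues by $\lambda_i(u)$, and the middle one by $\varphi(u)$. Since $T^{(1)}=\Omega$, the coefficient of $u^{-1}$ in $\lambda_i(u)$ is the $i$-th coordinate of $\lambda$. In particular $\varphi\in1+u^{-2}\CC[[u^{-1}]]$.

\emph{Drinfeld polynomials.} Let $i\le\ell$, or in case (A) also $i\ge N-\ell$. The root $\alpha_i$ has degree zero, so $\bigoplus_j\prod(M_n)_{\lambda-j\alpha_i}$ is finite-dimensional. The block of $T(u)$ with indices $i,i+1$ makes it a module over the ordinary complex Yangian $Y(\mathfrak{gl}_2)$. By the theorem of Tarasov and Drinfeld \cite[Theorem 3.3.3]{Mo}, we have $\lambda_i(u)/\lambda_{i+1}(u)=P_i(u+1)/P_i(u)$ for a unique monic $P_i\in\CC[u]$. By \eqref{drin} these polynomials define a multisegment $P$, and $\lambda_i(u)=\varphi(u)\lambda_i^P(u)$ for all $i\in J$.

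\emph{Comparison with $M'=L(P)^\varphi$.} The module $M'$ has a singular vector $\zeta'$ with the same weight and the same highest weight. Apply all monomials of order at most $s$ to $\eta_n=(\zeta_n,\zeta_n')\in M_n\oplus M_n'$. The resulting span is stable under the Borel subgroup. So the $G$-module $X_{s,n}$ that it generates is obtained from it by lowering operators. By Lemma \ref{hw}, for almost all $n$ the $\lambda$-weight space of $X_{s,n}$ is $\Bbbk\eta_n$.

The objects $X_s=\prod_nX_{s,n}$ form an increasing chain in $M\oplus M'$. By Proposition \ref{ultra} and finiteness of length, the chain stabilizes, and its union $X$ is a submodule. It surjects onto $M$ and onto $M'$. It contains neither $(\zeta,0)$ nor $(0,\zeta')$, so it meets the two simple summands trivially. Hence it is the graph of an isomorphism.

Finally, the greatest weight space of $L(P)^\varphi$ is a line, and the eigenvalues on this line determine $P$ and $\varphi$.
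\end{proof}

\begin{rem}
The labelling does not depend on the ultraproduct. In case (A), $L(P)$ is the only composition factor of $F(P)$ that contains the simple object with the greatest highest weight. In case (D) the same holds after each $F(\Delta)$ is replaced by its only composition factor containing the simple object with highest weight $(1^l)$.
\end{rem}

We define $Y(\mathfrak o_t)$ as the quotient of $X(\mathfrak o_t)$ by $z(u)=1$. We define $Y(\mathfrak{sp}_t)$ in the same way from the matrix $1+\sigma/u-\theta/(u+t/2+1)$. These are the $R$-matrix presentations of \cite{AMR}. As in \cite{Ka}, $Y(\mathfrak{sl}_t)$ is the subalgebra of $Y(\mathfrak{gl}_t)$ fixed by all twists.

\begin{cor}\label{others}
Consider finite-length modules with the standard action of the Lie algebra.

\textbf{a)} For all $t$, the simple $Y(\mathfrak o_t)$-modules are indexed by the multisegments of case (D).

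\textbf{b)} For all $t$, the monoidal categories of modules over $Y(\mathfrak{sp}_t)$ and over $Y(\mathfrak o_{-t})$ are equivalent.

\textbf{c)} For $t\ne0$, the simple $Y(\mathfrak{sl}_t)$-modules are indexed by the multisegments of case (A).
\end{cor}
\begin{proof}
\textbf{a)} The series $z(u)$ is group-like and acts on $V(a)$ by $1-(u-a+\kappa)^{-2}$. So it acts on $L(P)$ by a scalar in $1+u^{-2}\CC[[u^{-1}]]$. A twist multiplies this scalar by $\varphi(u)\varphi(u+\kappa)$, and exactly one twist makes it equal to $1$.

\textbf{b)} The category $\Rep(Sp_t)$ is $\Rep(O_{-t})$ with the symmetry changed by a sign on odd objects \cite{De}. This changes the signs of $\sigma$, $\theta$ and $\Omega$, and turns the symplectic matrix into $R(-u)$. The equivalence is $T(u)\mapsto T(-u)$.

\textbf{c)} For almost all $n$ we have $p\nmid N$. By \cite[Theorem 6.1]{BT}, $Y_N$ is then the tensor product of its twist-invariant subalgebra and the polynomial algebra on the coefficients of the quantum determinant. This decomposition passes to $\cC_t$ as in \cite[Corollary 4.1.5]{Ka}. A twist changes the $r$-th coefficient of the determinant by $t\varphi_r$ plus terms involving earlier coefficients of $\varphi$. So simple $Y(\mathfrak{sl}_t)$-modules correspond to simple modules up to twist.
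\end{proof}

\subsection{Characters of irreducible representations.}

Let $\cK$ be the Grothendieck ring of modules, in which simple modules that differ by a twist are identified. By Theorem \ref{class}, the classes $[L(P)]$ form a basis. With $Z_{PQ}$ as in \eqref{Z}, put
$$
\mathsf s(P)=\sum_QZ_{PQ}\,[L(Q)]\in\cK .
$$

\begin{thm}\label{main}
Let $t\in\CC$ be arbitrary, and let $G_t$ be $GL_t$ or $O_t$.

\textbf{a)} We have $\mathsf s(P+P')=\mathsf s(P)\,\mathsf s(P')$. Thus $\cK$ is the polynomial ring on the classes $\mathsf s(\Delta)$ of the segments.

\textbf{b)} Take a tensor product of modules $V(c)$ and, in case (A), $V^*(c)$. Let $W$ have one basis vector of degree $c$ and of the corresponding colour for each factor. The total multiplicity of the twists of $L(Q)$ in this product is
$$
\sum_{S\subset\cX(W),\ Q_S=Q}\dim H^*\bigl(\IC(S;\mathbb Q)_0\bigr).
$$

\textbf{c)} In the Grothendieck ring of $\cC_t$, with $\Lambda_\Delta$ as in \eqref{Lam},
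$$
[L(P)]=\sum_Q(Z^{-1})_{PQ}\prod_{\Delta\in Q}[\Lambda_\Delta].
$$
\end{thm}
\begin{proof}
\textbf{a)} The module $L(Q)\otimes L(Q')$ is a subquotient of $\prod F(Q+Q')$. By Section 4.1, a composition series of it is an ultraproduct of composition series of the modules $L_N(Q)\otimes L_N(Q')$. The highest weights of the factors are rational functions of bounded degree. So if a factor is a twist of $L(Q'')$, then almost all its components are twists of $L_N(Q'')$. Finitely many distinct multisegments give distinct classes in $\cK_N$ for almost all $n$.

Hence any finite set of structure constants of $\cK$ agrees with those of $\cK_N$ for almost all $n$. The identity now follows from Proposition \ref{geom} c) and Theorem \ref{modular}. By Lemma \ref{strata} b), the $\mathsf s(P)$ form a basis of $\cK$.

\textbf{b)} If $\dim W=1$, then $\cX(W)$ is a point. So $\mathsf s(\{c\})$ is $[V(c)]$ or $[V^*(c)]$. Apply a) to a sum $P$ of segments of length one, for which $\xi_P=0$.

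\textbf{c)} By Theorem \ref{modular} and Proposition \ref{geom} d), the classes $\mathsf s(\Delta)$ and $[\Lambda_\Delta]$ have the same formal character for almost all $n$. Finitely many distinct simple objects of $\cC_t$ have linearly independent characters for almost all $n$. So these two classes are equal in the Grothendieck ring of $\cC_t$. Now use a) and invert $Z$.
\end{proof}

By Corollary \ref{others}, the theorem also applies to $Y(\mathfrak o_t)$, to $Y(\mathfrak{sp}_t)$, and to $Y(\mathfrak{sl}_t)$ for $t\neq0$.

\begin{ex}
In case (A), consider $V(0)\otimes V^*(\kappa)\otimes V(2\kappa)\otimes V^*(3\kappa)\otimes V(4\kappa)$. For irrational $t$, the components of $d$ form a path with five vertices, and consecutive arrows have product zero. The strata correspond to the matchings of this path and have smooth closures. So the module has length $8$.

For $t=-1/2$ we have $4\kappa=-1$, and a component of $x$ closes the path to a pentagon. Again consecutive arrows have product zero, and the length is $11$. Thus the multiplicities can jump even when $\cC_t$ is semisimple.
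\end{ex}

\begin{ex}
In case (A) with $t=0$, let $P$ consist of the two segments $\{c\}$ of different colours. Then $\cX(W_P)$ is the union of two lines, and $[L(P)]=[V\otimes V^*]-2$.

In case (D), let $\Delta=\{0,1\}$. For $t\neq4$ we get $[L(\Delta)]=[\Lambda^2V]+1$. For $t=4$, both $x$ and $d$ have degree $1$ and $\cX(W_\Delta)$ is a plane. In this case $[L(\Delta)]=[\Lambda^2V]$.
\end{ex}

\begin{rem}
The numbers $Z_{PQ}$ depend on $t$ only through the pattern of degrees of $W_P$ that differ by $1$ or by $\kappa$. The variety $\cX(W)$ is a product over the cosets of $\ZZ+\ZZ\kappa$. By Proposition \ref{ident}, each factor is an affine cyclic quiver variety, so the $Z_{PQ}$ can be computed by Nakajima's algorithm \cite{N04}.
\end{rem}

\begin{rem}
We have not treated the twisted Yangians. Nor have we treated the subalgebra $Y(\mathfrak{sl}_0)$, for which the decomposition used in Corollary \ref{others} c) fails. The algebra $Y(\mathfrak{gl}_0)$ itself is covered by both theorems.
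\end{rem}

\end{document}
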